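# Repeat-free founder block graphs in linear time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mäkinen, Cazaux, Equi, Norri and Tomescu showed that a gapless $m\times n$ alignment can be turned, in $O(mn)$ time, into a repeat-free founder block graph whose largest block width is minimum. We give a short proof. The valid segments are found by comparing neighbours in a suffix array. The optimal segmentation is then found by a seven-line dynamic program. The only external results used are the linear-time constructions of suffix and LCP arrays. An appendix proves the companion indexing theorem.

## 1. The theorem

A *gapless alignment* consists of rows $R_1,\dots,R_m$, each a string of length $n$ over $\{1,\dots,\sigma\}$. As in earlier work, $\sigma\le mn$ and the model is the word RAM.

For $0\le x<y\le n$, the *segment* $(x,y]$ consists of columns $x+1,\dots,y$ and has *width* $y-x$. We write $R_t(x,y]$ for the letters of row $t$ in these columns. An occurrence of a string has *offset* $x$ if it begins in column $x+1$.

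A *segmentation* is given by cuts $0=x_0<x_1<\dots<x_b=n$. Its *founder block graph* is defined as follows.

- Block $i$ has one node $u$ for each distinct string among $R_1(x_{i-1},x_i],\dots,R_m(x_{i-1},x_i]$. This string is the *label* $\ell(u)$. We put $o(u)=x_{i-1}$.
- There is an edge from a node of block $i$ to a node of block $i+1$ if some row uses both.

A string *occurs* in the graph if it is a substring of the concatenated labels of a path. Each letter in the graph belongs to a column, so these occurrences also have offsets. The graph is *(segment) repeat-free* if every label $\ell(u)$ occurs only as the node $u$ itself.

A segment $(x,y]$ is *valid* if none of the strings $R_t(x,y]$ occurs in any row at an offset other than $x$. In particular, $(0,n]$ is valid. Following [1], we define two sequences.

- $v(j)$ is the largest $x$ such that $(x,j]$ is valid, if there is one.
- $s(j)$ is the minimum, over all partitions of $(0,j]$ into valid segments, of the largest width. We set $s(0)=0$, and $s(j)=\infty$ if no such partition exists.

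**Theorem 1** (Mäkinen et al. [1]). *Given a gapless $m\times n$ alignment, one can compute:*

1. *all values $v(j)$, by a preprocessing that takes $O(mn)$ time;*
2. *all values $s(j)$, and a segmentation attaining $s(n)$, in $O(n)$ further time;*
3. *a repeat-free founder block graph whose largest block width is minimum, in $O(mn)$ total time.*

Our algorithm is deterministic and uses $O(mn)$ words of memory.

## 2. Previous proofs and what is new

**The original proof** [1] finds the valid segments by running $m$ synchronized sliding windows in the fully-functional bidirectional Burrows–Wheeler index of Belazzougui and Cunial [6]. The linear-time construction of that index is randomized, as noted in the journal version [2]. To compute $s$, the proof shows by case analysis that the optimal last cut moves monotonically. It then applies the semi-dynamic range-query structure of Cazaux et al. [7].

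**The simplest previous proof** that I know is due to Rizzo and Mäkinen [3, 4]; see [5] for a recent overview. It also handles alignments with gaps. It builds a generalized suffix tree and solves an "exclusive ancestor set" problem for every column, by marking leaves, grouping them into runs and climbing the tree. Its dynamic program keeps the candidate cuts in two classes and moves each candidate from one class to the other at a scheduled time.

**What is new** here is a simpler algorithm and proof for each of the two main steps. The statement and its time bounds are those of [1].

| | Finding valid segments | Optimizing |
|---|---|---|
| [1, 2] | Synchronized windows in a bidirectional index with contraction | Monotonicity lemma and semi-dynamic range queries |
| [3, 4] | Suffix tree and one ancestor problem per column | Two candidate classes, counters and lists of scheduled transfers |
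| Here | One pass over adjacent suffixes (Lemma 3) | One running value and one array of maxima, with no removals (Lemma 4) |

Several ingredients come from elsewhere. Lemma 2 is the characterization from [1], and its proof is a condensed form of the argument in [3]. The function $f$ below is the "minimal right extension" of [2]. Lemma 3 adapts the folklore argument for finding a longest common substring with a suffix array. Like the dynamic program of [3], Lemma 4 indexes an array by score and uses the fact that costs grow by at most one per column.

## 3. Proof of Theorem 1

### 3.1 From graphs to segments

**Lemma 2.** *A founder block graph is repeat-free if and only if all its segments are valid.*

*Proof.* Every row is spelled by a path, so a repeat-free graph has only valid segments.

Conversely, suppose all segments are valid, and let $\ell(u)$ occur in the graph at offset $o(u)+\delta$.

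- If the occurrence meets at most two nodes, it appears at the same offset in a row, because every node and every edge comes from a row. Validity gives $\delta=0$.
- Otherwise it covers a whole node $u'$. A row containing $\ell(u)$ at offset $o(u)$ then contains $\ell(u')$ at offset $o(u')-\delta$. Again validity gives $\delta=0$.

So the occurrence is exactly one node of the block of $u$. Labels within a block are distinct, so this node is $u$. ∎

### 3.2 Finding the valid segments

We use the following standard result.

> **Suffix sorting** [8, 9]. Given a string of length $N$ over $\{1,\dots,N\}$, one can compute in deterministic $O(N)$ time the lexicographic order of its suffixes, and the length of the longest common prefix of each two consecutive suffixes in that order.

Apply it to $R_1\#_1\cdots R_m\#_m$, where the $\#_t$ are distinct new symbols smaller than all letters. Discard the suffixes that begin with a separator. No common prefix contains a separator, so we obtain the $mn$ row suffixes $R_t(x,n]$ in sorted order:
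$$S_1\le S_2\le\dots\le S_{mn}.$$
Let $p_i$ be the offset of $S_i$ in its row. Let $L_i$ be the length of the longest common prefix of $S_{i-1}$ and $S_i$, with $L_1=0$. The only property of the order that we need is that *the suffixes beginning with a given string are consecutive*.

Run the following scan, which takes $O(mn)$ time.

```
h[x] ← 0 for x = 0, …, n−1
for i ← 2 to mn:
    if p[i−1] ≠ p[i]:
        for x in {p[i−1], p[i]}:  h[x] ← max(h[x], L[i])
```

**Lemma 3.** *The segment $(x,y]$ is valid if and only if $y-x>h[x]$.*

*Proof.* If $h[x]\ge y-x$, then a suffix with offset $x$ shares its first $y-x$ letters with a suffix of another offset. So the segment is invalid.

If the segment is invalid, some string $X$ of length $y-x$ begins both a suffix with offset $x$ and a suffix with another offset. The suffixes beginning with $X$ are consecutive, so they include two neighbours $S_{i-1},S_i$ of which exactly one has offset $x$. Hence $h[x]\ge L_i\ge y-x$. ∎

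For $0\le x<n$, put $f(x)=x+h[x]+1$. Then $f(x)>x$, and
$$(x,j]\text{ is valid}\iff x\in A_j,\qquad\text{where } A_j=\{x: f(x)\le j\}.$$
Group the offsets $x$ by the value of $f(x)$ in $O(n)$ time, ignoring values above $n$. Then $v(j)=\max A_j$ is a running maximum over these groups. This proves part 1.

### 3.3 Optimizing

Put $c_j(x)=\max\{s(x),\,j-x\}$. Considering the last segment of a partition gives
$$s(j)=\min_{x\in A_j}c_j(x)\qquad(1\le j\le n),\tag{1}$$
where $\min\emptyset=\infty$.

As $j$ grows, the cost $c_j(x)$ stays at $s(x)$ up to the *deadline* $x+s(x)$, and then rises by one per column. It suffices to remember the latest deadline $d[r]$ for each score $r$. Finite scores are at most $n$. We treat $\infty$ as one extra array index, with $\infty+x=\infty$.

```
1  s[0] ← 0;  k ← ∞;  d[r] ← 0 for r = 0, …, n, ∞
2  for j ← 1 to n:
3      if d[k] < j:  k ← k + 1
4      for each x with f(x) = j:
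5          k ← min(k, max(s[x], j − x))
6          d[s[x]] ← max(d[s[x]], x + s[x])
7      s[j] ← k
```

**Lemma 4.** *The program computes $s(0),\dots,s(n)$ in $O(n)$ time.*

*Proof.* Each $x$ is handled at most once in lines 4–6, which gives the time bound.

We show by induction that $k=\min_{x\in A_j}c_j(x)$ after round $j$. By (1), line 7 then stores the correct value. The claim holds for $j=0$ because $A_0$ is empty.

Consider the start of round $j$, when $k=\min_{x\in A_{j-1}}c_{j-1}(x)$. Let
$$k'=\min_{x\in A_{j-1}}c_j(x).$$
Since $c_{j-1}(x)\le c_j(x)\le c_{j-1}(x)+1$, we have $k'\in\{k,k+1\}$. We claim that line 3 replaces $k$ by $k'$. This is clear if $k=\infty$, so let $k$ be finite.

- If $d[k]\ge j$, then by line 6 some $x\in A_{j-1}$ has $s(x)=k$ and $x+k\ge j$. Thus $c_j(x)=k$, and $k'=k$.
- Conversely, if $k'=k$, take $x\in A_{j-1}$ with $c_j(x)=k$. Then $j-1-x<k$, while $c_{j-1}(x)\ge k$. This forces $s(x)=k$, and therefore $d[k]\ge x+k\ge j$.

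This proves the claim. Line 5 then extends the minimum to the elements of $A_j\setminus A_{j-1}$. Their scores are already known, because $x<f(x)=j$. ∎

The proof uses only $f(x)>x$, with no monotonicity of $f$. It therefore also replaces the dynamic program in the gapped setting of [3, 4].

To recover the cuts, start at $j=n$, where $s(n)$ is finite. Try $x=j-1,j-2,\dots$ until $f(x)\le j$ and $c_j(x)=s(j)$. Such an $x$ exists by (1). Output $(x,j]$, set $j\leftarrow x$, and repeat until $j=0$. Each step has $s(x)\le s(j)$ and $j-x\le s(j)$, so all widths are at most $s(n)$. A step takes $O(j-x)$ time, and these times sum to $O(n)$. This proves part 2.

### 3.4 Writing down the graph

By Lemma 2, these cuts define an optimal repeat-free graph. To create its nodes, go through the suffixes $S_i$ in order. Whenever $p_i$ is a cut, let $w$ be the width of the segment that follows it, and let $X$ be the first $w$ letters of $S_i$.

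- If $L_i<w$, no earlier suffix begins with $X$. Create a node labelled $X$ and assign it to $S_i$.
- If $L_i\ge w$, then $S_{i-1}$ also begins with $X$, and validity gives $p_{i-1}=p_i$. Assign to $S_i$ the node of $S_{i-1}$.

We now know the node used by each row in each block. The labels have total length at most $mn$. List the $m(b-1)$ pairs of consecutive nodes along the rows, and remove duplicates by radix sort. The remaining pairs are the edges. All of this takes $O(mn)$ time, which proves part 3 and completes the proof of Theorem 1. ∎

## Appendix. The indexing theorem

Theorem 1 does not depend on this appendix. We include it to cover the second result of [1], that repeat-free graphs have a succinct index. The algorithm is a form of their *expanded backward search*. We prove it directly from an invariant, without simulating an Aho–Corasick automaton and tries.

Like [1], we use two standard tools for ordinary strings. For a string $C$, let $I(P)$ be the interval of its sorted suffixes that begin with $P$.

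> **Backward steps** [10]. For a string $C$ over an integer alphabet of size $2\le\sigma\le|C|$, one can build in randomized $O(|C|)$ time an index of $O(|C|\log\sigma)$ bits with the following property. Given a nonempty $I(P)$ and a letter $a$, it returns $I(aP)$, possibly empty, in constant time.
>
> **Rank and select** [11]. A bitvector of length $N$ can be preprocessed in $O(N)$ time and stored in $O(N)$ bits so that counting the ones in a prefix, and locating the $i$-th one, take constant time.

**Theorem 5** ([1]). *Let $G$ be a repeat-free block graph with no isolated node, edge set $E$, largest label length $W$, and alphabet size $2\le\sigma=O(W|E|)$. In randomized $O(W|E|)$ time one can build an index of $O(W|E|\log\sigma)$ bits that decides in $O(|Q|)$ time whether a string $Q$ occurs in $G$.*

Here the edges between consecutive blocks may be arbitrary. The theorem thus covers both founder block graphs and fully connected block graphs (generalized degenerate strings) with at least two blocks. For a single block, simply index the labels, joined by separators.

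*Proof.* Index the concatenation $C$ of the strings $\ell(u)\ell(u')\#$ over all $(u,u')\in E$. Its length is $O(W|E|)$.

Every label occurs in $C$, and no label is a prefix of another. So the *label intervals* $I(\ell(u))$ are nonempty and disjoint. Compute them by backward steps in $O(|C|)$ total time, and mark their left and right ends in two bitvectors. With rank and select we can then find, in constant time, the label interval containing a given interval, if there is one.

To search, start with $I(\varepsilon)$ and read $Q$ from right to left. For each letter, take a backward step. Reject if the interval becomes empty. If it lies within a label interval, replace it by that label interval. Accept when $Q$ is exhausted. This takes $O(|Q|)$ time.

For correctness, let $U$ be the unread prefix of $Q$. We show that the current interval is $I(P)\ne\emptyset$ for a string $P$ without separators such that:

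- **(a)** $Q$ occurs in $G$ if and only if $UP$ does;
- **(b)** a label can occur in $P$ only as a suffix.

Initially $P=\varepsilon$. Now let $U=U'a$. By (b), an occurrence of $aP$ in $G$ meets at most two nodes. Hence $aP$ occurs in $G$ exactly when it occurs in $C$, and by (a) any rejection is correct. If the search does not reject, there are two cases.

*Case 1: $aP=\ell(u)Y$ for some node $u$.* The search moves to $I(\ell(u))$, and we take $\ell(u)$ as the new $P$. Property (b) holds because $G$ is repeat-free. We know that $\ell(u)Y$ occurs in $G$. If $U'\ell(u)$ also occurs, then both occurrences spell $\ell(u)$ at the node $u$, so they can be joined there. Thus $U'\ell(u)$ occurs if and only if $U'\ell(u)Y=UP$ does, which gives (a).

*Case 2: no label is a prefix of $aP$.* We take $aP$ as the new $P$, and (a) and (b) are immediate. Suppose $I(aP)\subseteq I(\ell(u))$. Then $aP$ and $\ell(u)$ begin a common suffix of $C$, so $aP$ is a prefix of $\ell(u)$ and the two intervals are equal. The replacement therefore changes nothing.

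At the end, $U$ is empty and $P$ occurs in $C$, hence in $G$. By (a), acceptance is correct. ∎
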